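\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ha}{\tfrac12}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\spn}{span}
\newenvironment{state}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof:}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{A short proof of the regularity and branch set bounds\\ for 2-valued stationary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Contents\par\smallskip
{\small\begin{tabular}{ll}
\S0 & Introduction\\
\S1 & Preliminaries\\
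\S2 & A frequency function with a source term\\
\S3 & A Liouville theorem and $C^{1,\beta}$ estimates\\
\S4 & Regularity for $u_a$ and $v$\\
\S5 & The dimension of $\K_u$ and $\B_u$\\
\S6 & Appendix: Complements of small sets
\end{tabular}}
\end{center}

\section*{Introduction}

Wickramasekera \cite{Wic08} studied limits of stable minimal hypersurfaces which are immersed off closed sets of locally finite codimension 2 measure. He showed that near a point with a multiplicity 2 tangent plane such a limit is a 2-valued $C^{1,\alpha}$ graph. Simon and Wickramasekera \cite{SimW16} then found the best exponent and the size of the branch set, in every codimension and from stationarity alone. Their theorem concerns a 2-valued $C^{1,\alpha}$ function $u=\{u_1,u_2\}$ on a ball in $\R^n$, with values in $\R^k$ and with stationary graph. It says that $u$ is locally $C^{1,1/2}$, that the average $u_a=\ha(u_1+u_2)$ is locally $C^{1,1}$, and that the branch set is either empty or of Hausdorff dimension $n-2$, with locally positive $(n-2)$-dimensional measure. The complex curve $w^2=z^3$ shows that the exponent $\ha$ cannot be improved.

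Here we give a short proof of this theorem, estimates included. Theorems 4.2 and 5.2 below, with Remark 4.3, contain Theorems 7.1, 7.4 and 8.10 of \cite{SimW16} (we use the numbering of the arXiv version). The only results we quote are classical facts about single-valued elliptic equations and Hausdorff measure.

Recent work treats more general graphs with heavier tools. Luchese \cite{Luc26} extends the Schauder theory of \cite{SimW16} to $Q$ values, again by way of a gap theorem for homogeneous harmonic functions. He deduces the dimension bound from the stratification theorem of Krummel, Minter and Wickramasekera \cite{KMW26}, which uses a center manifold. Stanbury \cite{Sta26} obtains the gap by showing that the derivative of a multi-valued $C^1$ harmonic function is Dirichlet minimizing. He observes that this, with the Schauder theory and planar frequency arguments, recovers the $C^{1,1/2}$ regularity.

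We keep the general plan of \cite{SimW16}: prove enough regularity that $v=\pm\ha(u_1-u_2)$ satisfies an equation with Lipschitz leading coefficients, and then use Almgren's frequency function \cite{Alm00,GarL86} and dimension reduction. The saving comes from three changes.

First, no gap theorem is needed. Suppose that a 2-valued harmonic function is bounded by a power of the distance to a closed set. It is then homogeneous about every point of that set, and its degree can be read off at once (Lemma 3.1). We measure $v$ against a weight whose exponent drifts slowly from $1+\alpha$ to $1+\beta$, and this forces every blow-up to be of that kind. One compactness argument then gives $C^{1,\beta}$ estimates for all $\beta<\ha$ (Lemma 3.2).

Second, one frequency computation (Lemma 2.2) serves for harmonic functions, for the endpoint $\beta=\ha$, and for unique continuation. Together these two changes remove both gap lemmas of \cite{SimW16} (2.5 and 4.2), the classification of solutions of degree $\frac32$, the growth theory of its \S6, and the Aronszajn--Krzywicki--Szarski coordinates of its \S8.

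Third, the average is handled by one statement: if $u\in C^{1,\gamma}$ with $\gamma\le\ha$, then $u_a\in C^{1,2\gamma}$ (Lemma 4.1).

Several devices are borrowed. The homogeneity argument in 3.1 is that of Noris, Tavares, Terracini and Verzini \cite{NTTV10}. Lemma 3.2 uses Simon's scaling method \cite{Sim97}, and the drifting exponent plays the part that P\'olya peaks play in function theory. In 2.2 the weight $r^2-|x|^2$ and the vector field are as in \cite{Kuk00,BanG16}, the square is completed as in \cite{Poo96}, and the added power of $r$ is a form of the truncation in \cite{CSS08}. From \cite{SimW16} we take the test functions in 2.1, the comparison with tangent plane coordinates in 4.1, and the use of simple connectivity in 5.2.

\section*{1\quad Preliminaries}

We assume $n\ge2$, the case $n=1$ being trivial, and write $B_r=B_r(0)\subset\R^n$. The distance between two unordered pairs is the least distance over the two ways of matching them. A 2-valued function $u=\{u_1,u_2\}$ is $C^1$ if it is approximated to first order at each point by a pair of affine functions, and the unordered pair of jets $\{(u_1,Du_1),(u_2,Du_2)\}$ is continuous. We put $|u|_{1,\alpha}=\sup|u|+\sup|Du|+[Du]_\alpha$ and
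\[
u_a=\ha(u_1+u_2),\qquad v=\pm\ha(u_1-u_2),\qquad \K_u=\{x:u_1=u_2,\ Du_1=Du_2\}.
\]
The branch set $\B_u$ consists of the points in no neighborhood of which $u$ is a pair of single-valued $C^1$ functions. Our hypothesis is that $\alpha\in(0,1)$, $\Lambda_0<\infty$, and
\[
\epsilon:=|u|_{1,\alpha;B_1}\le\Lambda_0,\qquad \text{the graph of $u$ is stationary in } B_1\times\R^k,
\tag*{\bf 1.1}
\]
where the graph has multiplicity 2 at points with $u_1=u_2$ and multiplicity 1 elsewhere. We do not assume that $\epsilon$ is small. Decreasing $\alpha$, we may suppose $\alpha\le\frac13$. Let
\[
d(x)=\dist(x,\K_u\cup\partial B_1).
\]
If $\K_u\ne\emptyset$, this is comparable to $\dist(x,\K_u)$ on compact subsets of $B_1$.

On a ball disjoint from $\K_u$ the two jets are distinct, so $u$ splits into single-valued sheets $u_1,u_2$ with $[Du_l]_\alpha\le C\epsilon$. In particular $\B_u\subset\K_u$. Each sheet is a weak solution of the minimal surface system. This is clear where $u_1\neq u_2$, and the remaining points lie locally in a $C^1$ hypersurface, which is removable because $Du_l$ is continuous. The sheets are therefore smooth, and
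\[
g^{ij}(Du_l)D_{ij}u_l=0,\qquad (g^{ij}(p))=(\delta_{ij}+p_i\cdot p_j)^{-1}.
\tag*{\bf 1.2}
\]
Schauder estimates on $B_{d(x)}(x)$, applied to $u_l$ minus its affine approximation, give
\[
|D^mu_l|\le C\epsilon\, d^{1+\alpha-m},\qquad m=2,3.
\tag*{\bf 1.3}
\]
Let $A^{ij}$ and $E^{ij}$ be half the sum and half the difference of $g^{ij}(Du_1)$ and $g^{ij}(Du_2)$, and let $L=A^{ij}D_{ij}$. Then $A$ is single-valued and uniformly elliptic, and $[A]_\alpha\le C$. Subtracting and adding the equations 1.2 gives, off $\K_u$,
\[
Lv=-E^{ij}D_{ij}u_a,\qquad Lu_a=-E^{ij}D_{ij}v,\qquad\text{where } |E|\le C|Dv|.
\tag*{\bf 1.4}
\]

By a \emph{symmetric function} we mean a 2-valued $C^1$ function $\{\pm w\}$, written simply $w$, whose sheets are smooth off $\K_w=\{w=0,\ Dw=0\}$. Thus $v$ is symmetric and $\K_v=\K_u$. Expressions which are even in $w$ are single-valued. Equations and inequalities involving $D^2w$ are imposed only off $\K_w$, and we set $D^2w=0$ on $\K_w$. In statements about a general $w$, the function $d$ is formed with $\K_w$, and $L=A^{ij}D_{ij}$ for a single-valued symmetric matrix with $\Lambda^{-1}I\le A\le\Lambda I$.

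\medskip\noindent\textbf{1.5 Remarks: (1)} Suppose $[A]_\alpha\le\Lambda$. A smooth single-valued $w$ with $|Lw|\le\Lambda|Dw|$ on $B_1$ satisfies $\|w\|_{W^{2,p}(B_{1/2})}\le C\|w\|_{L^2(B_1)}$ for each $p<\infty$. This is the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GilT83} for each component, combined with interpolation and Sobolev's inequality. By scaling, if $w$ is symmetric with $|Lw|\le\Lambda d^{-1}|Dw|$, and if $\rho=d(x)/4>0$ and $\beta\in(0,1)$, then
\[
|w(x)|+\rho|Dw(x)|+\rho^{1+\beta}[Dw]_{\beta,B_\rho(x)}\le C\rho^{-n/2}\|w\|_{L^2(B_{2\rho}(x))}.
\]

\noindent\textbf{(2)} Let $f$ be a bounded single- or 2-valued function and $\gamma\in(0,1]$. To bound $[f]_\gamma$ locally in $B_1$, it is enough to bound locally the quotients $|f(x)-f(z)|/|x-z|^\gamma$ with $z\in\K_w$ and the seminorms $[f]_{\gamma,B_{d(x)/4}(x)}$. Indeed two nearby points $x,y$ with $|x-y|\ge d(x)/4$ are both within $5|x-y|$ of one point of $\K_w$.

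\smallskip\noindent\textbf{(3)} Let $T_\delta(t)=\sgn(t)\max\{|t|-\delta,0\}$. Suppose $f$ is real-valued and continuous, vanishes on $\K_w$, and is locally Lipschitz elsewhere with integrable gradient. Letting $\delta\downarrow0$ in $T_\delta(f)$ shows that $f\in W^{1,1}_{\rm loc}$, with $Df=0$ a.e.\ on $\K_w$. So $\K_w$ can be ignored when the divergence theorem is applied to such functions.

\section*{2\quad A frequency function with a source term}

We begin with the estimate which justifies integration by parts.

\begin{state}{2.1 Lemma.}
Let $w$ be symmetric on $B_{2r}$. Suppose that off $\K_w$ the matrix $A$ is locally Lipschitz and $|Lw|+|DA||Dw|\le M$. Then
\[
\int_{B_r}|D^2w|^2\le Cr^{-2}\int_{B_{2r}}|Dw|^2+CM^2r^n,\qquad C=C(n,k,\Lambda).
\]
\end{state}

\pf Locally off $\K_w$, each derivative $q=D_mw^\kappa$ is a weak solution of $\dvg(ADq)=\dvg F$, where $F=\dvg(ADw^\kappa)e_m-(D_mA)Dw^\kappa$ satisfies $|F|\le CM$. Let $\zeta$ be a standard cut-off function for $B_r$ in $B_{2r}$. Then $\zeta^2T_\delta(q)$ has compact support off $\K_w$ and changes sign together with $q$ and $F$. By a partition of unity it is an admissible test function, and we get
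\[
\int_{\{|q|>\delta\}}\zeta^2|Dq|^2\le C\int\bigl(|D\zeta|^2q^2+\zeta^2M^2\bigr).
\]
Now let $\delta\downarrow0$, noting that $Dq=0$ a.e.\ on $\{q=0\}$.\done

Suppose next that $A(0)=I$ and that $A$ has Lipschitz constant at most $\Lambda$. Put
\[
\mu=|x|^{-2}Ax\cdot x,\qquad e=A^{ij}D_iw\cdot D_jw,\qquad \chi=\ha(r^2-|x|^2),
\]
and, for a given constant $\sigma\ge0$,
\[
H(r)=r^{-n}\int_{B_r}\mu|w|^2+\sigma^2r^3,\qquad
\D(r)=r^{-n}\int_{B_r}\chi e+\tfrac32\sigma^2r^3,\qquad N=\D/H.
\]
The terms in $\sigma$ are those which an extra harmonic component of degree $\frac32$ would contribute. They are needed only in the proof of 4.2, and elsewhere we take $\sigma=0$.

\begin{state}{2.2 Lemma.}
Let $A$ be as above, and let $w$ be symmetric near $\overline B_1$ with $D^2w\in L^2$. Suppose that $H(1)>0$ and that, for some function $s$,
\[
|Lw|\le\Lambda|Dw|+s,\qquad \int_{B_r}s^2\le\sigma^2r^n\quad\text{for } 0<r\le1.
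\]
Then $H>0$ on $(0,1]$ and, with $C=C(n,k,\Lambda)$,
\[
N'\ge-CN,\qquad |rH'/H-2N|\le C\sqrt r\,(1+N).
\]
In particular $N(0+)$ exists and $rH'/H\to2N(0+)$ as $r\downarrow 0$. If $A\equiv I$, $\Delta w=0$ and $\sigma=0$, we can take $C=0$, and $N$ equals a constant $\lambda$ only if $x\cdot Dw=\lambda w$.
\end{state}

\pf Let $f=D_i(A^{ij}D_jw)$, so that $|f|\le C|Dw|+s$. Let $Z=Ax/\mu$ and $w_Z=Z\cdot Dw$. The function $\mu$ is Lipschitz with $\mu=1+O(|x|)$, and we have $Z\cdot x=|x|^2$ and $DZ=I+O(|x|)$. Direct differentiation gives Rellich's identity
\[
\dvg X=(n-2+O(|x|))e-2w_Z\cdot f,\qquad X^i=eZ^i-2A^{ij}w_Z\cdot D_jw .
\]
By 1.5(3) we may apply the divergence theorem on $B_r$ to the fields $|w|^2Ax$, $\chi\, w\cdot ADw$ and $\chi X$. Since $D\chi=-x$, this gives
\begin{align*}
r\int_{\partial B_r}\mu|w|^2&=(n+O(r))\int_{B_r}\mu|w|^2+2\int_{B_r}\mu\, w\cdot w_Z,\\
\int_{B_r}\chi e&=\int_{B_r}w\cdot(\mu w_Z-\chi f),\\
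r\frac{d}{dr}\int_{B_r}\chi e=\int_{B_r}(|x|^2+2\chi)e&=(n+O(r))\int_{B_r}\chi e+2\int_{B_r}w_Z\cdot(\mu w_Z-\chi f).
\end{align*}
Choose a sheet of $w$ measurably. In the Hilbert space $L^2(B_r,r^{-n}\mu\,dx;\R^k)\oplus\R$ let
\[
W=(w,\ \sigma r^{3/2}),\qquad G=\bigl(\chi f/(2\mu),\ 0\bigr),\qquad Y=\bigl(w_Z,\ \tfrac32\sigma r^{3/2}\bigr)-G.
\]
Then $H=\|W\|^2$, and the three identities become
\[
rH'=2\langle W,Y+G\rangle+O(r)H,\quad \D=\langle W,Y-G\rangle,\quad r\D'=2\|Y\|^2-2\|G\|^2+O(r)\D.
\]
By hypothesis $\|G\|^2\le Cr^2\D+C\sigma^2r^4\le Cr\D$. Where $H>0$, the Cauchy--Schwarz inequality therefore gives
\[
rN'=\frac2{H^2}\Bigl(\|W\|^2\|Y\|^2-\langle W,Y\rangle^2-\|W\|^2\|G\|^2+\langle W,G\rangle^2\Bigr)+O(r)N\ \ge\ -CrN .
\]
Also $|rH'-2\D|\le4|\langle W,G\rangle|+CrH\le C\sqrt r\,(H+\D)$.

On any interval $(r_0,1]$ where $H>0$, these two inequalities bound $N$ and then $rH'/H$. So $H(r_0)>0$ if $r_0>0$, and hence $H>0$ on $(0,1]$. In the harmonic case $G$ and the $O(r)$ terms vanish, and $N'=0$ forces $Y=NW$.\done

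\section*{3\quad A Liouville theorem and $C^{1,\beta}$ estimates}

\begin{state}{3.1 Lemma.}
Let $K\subset\R^n$ be closed and non-empty, and let $\varphi$ be a 2-valued function on $\R^n\setminus K$ which is locally $\pm$ a harmonic function. If $|\varphi|\le C\dist(\cdot,K)^\lambda$ with $1<\lambda<\frac32$, then $\varphi\equiv0$.
\end{state}

\pf Suppose not, and assume $0\in K$. By the gradient estimate for harmonic functions, $|D\varphi|\le C\dist(\cdot,K)^{\lambda-1}$. So $\varphi$ extends by zero to a symmetric function on $\R^n$, and $D^2\varphi\in L^2_{\rm loc}$ by 2.1.

Form $H$ and $N$ about any point $z\in K$. By 2.2, $\log(r^{-2\lambda}H(r))$ is a convex function of $\log r\in\R$. It is bounded above, so it is constant. Hence $N\equiv\lambda$ and
\[
(x-z)\cdot D\varphi=\lambda\varphi\qquad\text{for every } z\in K.
\]
Subtracting the case $z=0$, we see that $\varphi$ is invariant under translations in $\spn K$. Its restriction to $(\spn K)^\perp\cong\R^m$ is thus non-zero, homogeneous of degree $\lambda$, and locally $\pm$ a harmonic function away from the origin.

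Since $\varphi(0)=0$ we have $m\ge1$. If $m=1$ then $\lambda=1$. If $m=2$, continuation twice around the origin gives a harmonic function $r^\lambda f(\theta)$ with $f$ of period $4\pi$, so $2\lambda$ is an integer. If $m\ge3$ then $\R^m\setminus\{0\}$ is simply connected, so $\varphi$ is $\pm$ a spherical harmonic on $S^{m-1}$ and $\lambda$ is an integer. Each case contradicts $1<\lambda<\frac32$.\done

\begin{state}{3.2 Lemma.}
Let $0<\alpha\le\beta<\ha$ and $[A]_{\alpha,B_1}\le\Lambda$. Let $w$ be symmetric, with $|w|_{1,\alpha;B_1}<\infty$ and $|Lw|\le\Lambda d^{\alpha-1}|Dw|$. Then for each $\theta\in(0,1)$
\[
|w|_{1,\beta;B_\theta}\le C\|w\|_{L^2(B_1)},\qquad C=C(n,k,\alpha,\beta,\Lambda,\theta).
\]
\end{state}

\pf Let $b(x)=1-|x|$, so that $d\le b$. By 1.5(1) and 1.5(2) it is enough to prove that
\[
b^{n/2}|w|\le C(d/b)^{1+\beta}\|w\|_{L^2(B_1)}\quad\text{on } B_1.
\tag{1}
\]
For $\tau>0$ define
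\[
\omega_\tau(t)=t^{1+\alpha}\exp\Bigl((\beta-\alpha)\frac{t^\tau-1}{\tau}\Bigr).
\]
On $(0,1]$ we have $\omega_\tau(t)\ge t^{1+\beta}$ and $\omega_\tau(t)\ge c_\tau t^{1+\alpha}$ with $c_\tau>0$. Also $\omega_\tau(t)\to t^{1+\beta}$ as $\tau\downarrow0$. Finally, if $\tau_j\to0$ and $t_j^{\tau_j}\to\kappa\in[0,1]$, then locally uniformly in $s>0$
\[
\frac{\omega_{\tau_j}(t_js)}{\omega_{\tau_j}(t_j)}\to s^\lambda,\qquad \lambda=1+\alpha+\kappa(\beta-\alpha)\in(1,\tfrac32).
\tag{2}
\]

Suppose (1) fails. Then there are $w_j,A_j,d_j$ as in the statement with $\|w_j\|_{L^2(B_1)}=1$, and $\tau_j\to0$, such that
\[
M_j=\sup_{B_1\setminus\K_{w_j}}\frac{b^{n/2}|w_j|}{\omega_{\tau_j}(d_j/b)}\to\infty .
\]
Each $M_j$ is finite, because $w_j\in C^{1,\alpha}$ implies $|w_j|\le C_j(d_j/b)^{1+\alpha}$. Choose $x_j$ where the quotient is at least $M_j/2$, and put $\rho_j=d_j(x_j)$ and $t_j=\rho_j/b(x_j)$. By 1.5(1), $|w_j(x_j)|\le C\rho_j^{-n/2}$. Hence $M_j\le Ct_j^{-n/2-1-\beta}$, and so $\rho_j\le t_j\to0$.

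Write $x=x_j+\rho_jy$ and $\varphi_j(y)=w_j(x)/|w_j(x_j)|$ for $|y|<1/t_j$. Along a subsequence $t_j^{\tau_j}$ converges and, locally uniformly in $y$,
\[
b(x)/b(x_j)\to1,\qquad A_j(x)\to A_\infty,\qquad d_j(x)/\rho_j\to\dist(y,K).
\]
Here $A_\infty$ is a constant matrix and $K$ is a closed set with $\dist(0,K)=1$. By the choice of $x_j$ and (2),
\[
|\varphi_j(y)|\le2\Bigl(\frac{b(x_j)}{b(x)}\Bigr)^{n/2}\frac{\omega_{\tau_j}(d_j(x)/b(x))}{\omega_{\tau_j}(t_j)}\ \to\ 2\dist(y,K)^\lambda
\]
uniformly on compact subsets of $\R^n\setminus K$. On such sets we also have $|A_j^{il}(x)D_{il}\varphi_j|\le C\rho_j^\alpha|D\varphi_j|$. By 1.5(1), a subsequence of the $\varphi_j$ converges locally off $K$, in $C^1$ and weakly in $W^{2,2}$. The limit satisfies
\[
A_\infty^{il}D_{il}\varphi=0,\qquad |\varphi|\le2\dist(\cdot,K)^\lambda,\qquad|\varphi(0)|=1.
\]
After a linear change of variables this contradicts 3.1.\done

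\section*{4\quad Regularity for $u_a$ and $v$}

We return to $u$ as in 1.1, with $A$ and $E$ as in 1.4. The estimates of this section hold on each compact subset of $B_1$. The positive constants $C,c$ depend on that subset, on $n,k,\Lambda_0$, and on the H\"older exponents involved. Where $d\ge c$ the pointwise estimates below follow from 1.1 and 1.3, so we need only consider points close to $\K_u$.

\begin{state}{4.1 Lemma.}
If $0<\gamma\le\ha$ and $[Du]_\gamma\le C\epsilon$ locally in $B_1$, then locally in $B_1$
\begin{gather*}
|v|+d|Dv|+d^2|D^2v|\le C\epsilon d^{1+\gamma},\\
[Du_a]_{2\gamma}+d^{1-2\gamma}|D^2u_a|\le C\epsilon,\qquad [A]_{2\gamma}+d^{1-2\gamma}|DA|\le C,
\end{gather*}
the pointwise terms being taken off $\K_u$.
\end{state}

\pf The bounds for $v$ and $Dv$ hold because both vanish on $\K_u$. The bound for $D^2v$ is 1.3 with $\gamma$ in place of $\alpha$. For $z\in\K_u$ let $\ell_z$ be the affine approximation of $u_a$ at $z$. The main point is to show that
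\[
|u_a(x)-\ell_z(x)|\le C\epsilon|x-z|^{1+2\gamma}.
\tag{1}
\]

Translate so that $z=0$ and $u_a(0)=0$, and let $U=u-\ell_0$. Then $|DU|\le C\epsilon|x|^\gamma$, and we work in a ball $|x|<c$ on which $U$ has small Lipschitz constant. Take orthonormal coordinates $(\xi,\eta)\in\R^n\times\R^k$ in which the graph of $\ell_0$ is $\{\eta=0\}$. The point $(x,\ell_0(x)+y)$ has coordinates
\[
\xi=Px+Qy,\qquad\eta=Ry,
\]
where the matrices $P^{\pm1},Q,R^{\pm1}$ are bounded by $C$.

In these coordinates the graph of $u$ near $0$ is the graph of a 2-valued $C^1$ function $\tilde u$ on a ball $|\xi|<c$, with $|D\tilde u|\le C\epsilon|\xi|^\gamma$. We recall why, since we need to identify its sheets. Each small $\xi$ equals $Px+QU_1(x)$ for some $x$ and some labelling of $U(x)$. This follows by successive approximation, taking at each step the value of $U$ nearest the previous one. If also $\xi=Px'+Qy'$ with $y'\in U(x')$, then
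\[
|x'-x|\le C|y'-U_1(x)|\le C|v(x)|+\ha|x'-x|,
\]
and so $|x'-x|\le Cd(x)^{1+\gamma}$. Thus if $x\in\K_u$, only one double point lies over $\xi$. Otherwise, since $d(x)\le|x|$ is small, only the two sheets over $B_{d(x)}(x)$ contribute. They become graphs of functions $\tilde u_l$, defined on balls of radius $cd(x)$ about the points $\xi_l=Px+QU_l(x)$. As $|\xi_1-\xi_2|\le Cd(x)^{1+\gamma}$, both are defined on the segment $[\xi_1,\xi_2]$, and they give the two values of $\tilde u$ at $\xi=\xi_1$.

It follows that
\[
2R\bigl(u_a(x)-\ell_0(x)\bigr)=\tilde u_1(\xi_1)+\tilde u_2(\xi_2)=2\tilde u_a(\xi_1)+\bigl(\tilde u_2(\xi_2)-\tilde u_2(\xi_1)\bigr).
\]
The last bracket is at most $C\epsilon|x|^\gamma|x|^{1+\gamma}$, and it is absent if $x\in\K_u$. So (1) will follow from
\[
|\tilde u_a(\xi)|\le C\epsilon|\xi|^{1+2\gamma}.
\tag{2}
\]

The gradient of the area integrand $\sqrt{\det(\delta_{ij}+p_i\cdot p_j)}$ is $p+O(|p|^3)$. Stationarity under variations $(0,\zeta(\xi))$ therefore gives, weakly on the whole ball $|\xi|<c$,
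\[
\Delta\tilde u_a=D_iF_i,\qquad|F|\le C|D\tilde u|^3\le C\epsilon|\xi|^{3\gamma}.
\]
Let $\Phi$ be the fundamental solution of $\Delta$, and put
\[
\psi(\xi)=\int_{|y|<c}\bigl(D_i\Phi(\xi-y)-D_i\Phi(-y)-\xi_jD_{ij}\Phi(-y)\bigr)F_i(y)\,dy .
\]
The region $|y|<2|\xi|$ contributes at most $C\epsilon|\xi|^{1+3\gamma}$. Elsewhere the kernel is at most $C|\xi|^2|y|^{-n-1}\le C|\xi|^{1+2\gamma}|y|^{-n-2\gamma}$. Hence $|\psi|\le C\epsilon|\xi|^{1+2\gamma}$. The function $\tilde u_a-\psi$ is harmonic, bounded by $C\epsilon$, and $o(|\xi|)$ at $0$, so it is bounded by $C\epsilon|\xi|^2$. This proves (2), and hence (1).

By 1.4, and 1.3 with exponent $\gamma$, we have $|Lu_a|+d|D(Lu_a)|\le C\epsilon d^{2\gamma-1}$. Let $x\notin\K_u$ and let $z\in\K_u$ be nearest to $x$. Then (1) and the Schauder estimate for $u_a-\ell_z$ on $B_{d(x)/2}(x)$ give
\[
|Du_a(x)-Du_a(z)|+d(x)|D^2u_a(x)|\le C\epsilon d(x)^{2\gamma}.
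\]
For $z,z'\in\K_u$, using (1) to compare $\ell_z$ with $\ell_{z'}$ on $B_{|z-z'|}(z)$ gives $|Du_a(z)-Du_a(z')|\le C\epsilon|z-z'|^{2\gamma}$. The bounds for $u_a$ now follow from 1.5(2).

Finally, $A$ is a smooth function of $(Du_a,Dv)$ which is even in $Dv$. So for $z\in\K_u$
\[
|DA|\le C\bigl(|D^2u_a|+|Dv||D^2v|\bigr),\quad |A(x)-A(z)|\le C\bigl(|Du_a(x)-Du_a(z)|+|Dv(x)|^2\bigr),
\]
and 1.5(2) gives the bounds for $A$.\done

\begin{state}{4.2 Theorem.}
If 1.1 holds, then $u$ and $v$ are locally $C^{1,1/2}$, $u_a$ is locally $C^{1,1}$, and $A$ is locally Lipschitz in $B_1$. For $\theta\in(0,1)$ we have $|v|_{1,1/2;B_\theta}+|u_a|_{1,1;B_\theta}\le C\epsilon$ and
\[
|v|\le C\epsilon d^{3/2},\qquad|Dv|\le C\epsilon d^{1/2},\qquad|D^2v|\le C\epsilon d^{-1/2}\qquad\text{on }B_\theta\setminus\K_u,
\]
where $C=C(n,k,\alpha,\Lambda_0,\theta)$.
\end{state}

\pf We have only to verify the hypothesis of 4.1 with $\gamma=\ha$, and we may assume $\epsilon>0$. By 1.3 and 1.4, $|Lv|\le Cd^{\alpha-1}|Dv|$. So 3.2 gives
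\[
|v|_{1,\beta}\le C_\beta\,\epsilon\quad\text{locally, for every }\beta\in[\alpha,\ha).
\tag{1}
\]
By (1) and 4.1, if the hypothesis of 4.1 holds with exponent $\gamma$ then it holds with exponent $\min\{2\gamma,\frac13\}$. Starting from $\gamma=\alpha$, we reach $\gamma=\frac13$ in finitely many steps. For this value, 4.1 and 1.4 give
\[
|Lv|+|DA||Dv|\le C\epsilon,\qquad[A]_{2/3}\le C.
\]

Fix $z\in\K_u$. Make an affine change of variables which takes $z$ to $0$, the operator $A^{ij}(z)D_{ij}$ to a multiple of $\Delta$, and an ellipsoid of fixed small size about $z$ to $B_1$. Then, using 2.1,
\[
|\Delta v|\le C\epsilon+C|x|^{2/3}|D^2v|,\qquad \int_{B_r}|D^2v|^2\le C\epsilon^2r^{n-4/3}.
\]
Hence $\int_{B_r}|\Delta v|^2\le C\epsilon^2r^n$, and 2.2 applies to $v$ with the operator $\Delta$, with $s=|\Delta v|$ and with $\sigma=C\epsilon$.

By (1), $H(r)=O(r^{2+2\beta})$ for every $\beta<\ha$. Since $rH'/H\to2N(0+)$, this forces $N(0+)\ge\frac32$. So $N(r)\ge\frac32\exp(-Cr)$, and therefore $rH'/H\ge3-C\sqrt r$ for $r\le c$. Integration gives $H(r)\le C\epsilon^2r^3$. In the original variables this says
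\[
r^{-n}\int_{B_r(z)}|v|^2\le C\epsilon^2r^3,\qquad z\in\K_u,\quad r\le c.
\]
Given $x\notin\K_u$, take $z$ nearest to $x$ and $r=2d(x)$. Then 1.5(1) gives $|Dv(x)|\le C\epsilon d(x)^{1/2}$ and $[Dv]_{1/2,B_{d(x)/4}(x)}\le C\epsilon$. By 1.5(2), $[Dv]_{1/2}\le C\epsilon$. We already know that $[Du_a]_{2/3}\le C\epsilon$, so $[Du]_{1/2}\le C\epsilon$ as required.\done

\noindent\textbf{4.3 Remark:} If $\epsilon\le\epsilon_0(n,k)$, a scaling argument shows that $C$ can be taken to depend only on $n,k,\theta$. (This is not needed below.) Fix $R<1$, and let $S<\infty$ be the supremum of $r^{1/2}[Du]_{1/2,B_r(y)}$ over all balls with $B_{2r}(y)\subset B_R$. Suppose $S>2M\epsilon$ with $M\ge1$, and put $t=(M\epsilon/S)^2$.

On a ball $B'$ of radius $tr$ centered in such a $B_r(y)$, the scale-invariant $C^{0,1/2}$ seminorm of $Du$ is at most $2M\epsilon$. By interpolation the scale-invariant $C^{0,1/4}$ seminorm is at most $C\sqrt M\epsilon$. If $\sqrt M\epsilon\le1$, we can rescale $B'$, subtract a constant from $u$, and apply 4.2 with $\alpha=\frac14$ (or 1.3, if $B'$ misses $\K_u$). This bounds the scale-invariant $C^{0,1/2}$ seminorm on $\ha B'$ by $C\sqrt M\epsilon$. For pairs of points at least $tr/2$ apart we use $|Du|\le\epsilon$. Altogether $M\epsilon=t^{1/2}S\le C\sqrt M\epsilon$, which is false for large $M=M(n,k)$. So $S\le2M\epsilon$, and 4.1 with $\gamma=\ha$ gives the claim.

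\section*{5\quad The dimension of $\K_u$ and $\B_u$}

Call a symmetric function $w$ \emph{admissible} if, near each point, it is $C^{1,1/3}$ and satisfies $|Lw|\le\Lambda|Dw|$ for some $\Lambda$ and some Lipschitz $A$. By 4.2 and 1.4, $v$ is admissible. Lemmas 2.1, 2.2 (with $s=\sigma=0$) and 3.2 apply to an admissible function about any point, after an affine change of variables.

\begin{state}{5.1 Lemma.}
If $w$ is admissible on a connected open set and not identically zero, then $\Hm^t(\K_w)=0$ for every $t>n-2$.
\end{state}

\pf If $w$ vanishes near a point, the positivity of $H$ in 2.2 shows that it vanishes on a ball about that point whose radius is locally bounded below. By connectedness, then, $w$ vanishes on no open set.

Suppose $\Hm^t(\K_w)>0$. At $\Hm^t$-a.e.\ point $z$ of any set $\Gamma\subset\R^n$ one has
\[
\limsup_{r\downarrow0}r^{-t}\Hm^t_\infty(\Gamma\cap\overline B_r(z))>0,
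\]
where $\Hm_\infty^t$ is Hausdorff content \cite[2.10.19]{Fed69}. Take such a point of $\K_w$, arrange that $z=0$ and $A(0)=I$, and let $r_j\downarrow0$ realize the upper limit. Put $w_j(x)=w(r_jx)/\sqrt{H(r_j)}$ and $\lambda=N(0+)$. Since $rH'/H\to2\lambda$,
\[
\rho^{-n}\int_{B_\rho}|w_j|^2\to\rho^{2\lambda}\qquad\text{for every }\rho>0.
\]
By 3.2 the $w_j$ are bounded in $C^{1,1/3}$ on each ball. A subsequence thus converges locally in $C^1$ to an admissible $\varphi$ on $\R^n$ with $\Delta\varphi=0$. For $\varphi$ we have $H(\rho)=\rho^{2\lambda}$, so $\varphi$ is non-zero and, by 2.2, homogeneous. Any open cover of $\K_\varphi\cap\overline B_1$ covers $\K_{w_j}\cap\overline B_1$ for large $j$, so $\Hm^t(\K_\varphi)>0$.

Among all non-zero homogeneous admissible $\varphi$ with $\Delta\varphi=0$ and $\Hm^t(\K_\varphi)>0$, choose one for which $S=\{a\in\R^n:a\cdot D\varphi\equiv0\}$ has the largest dimension. Let $\lambda$ now denote its degree. A harmonic symmetric function of one variable with $\K_\varphi\neq\emptyset$ vanishes identically, so $\dim S\le n-2$ and $\Hm^t(S)=0$. We can therefore repeat the construction for $\varphi$ at a point $z\in\K_\varphi\setminus S$. The rescalings $\varphi_j$ are invariant along $S$ and satisfy $(z+r_jx)\cdot D\varphi_j=\lambda r_j\varphi_j$. Their limit is thus invariant along both $S$ and $z$, contrary to the choice of $\varphi$.\done

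\begin{state}{5.2 Theorem.}
Suppose 1.1 holds. Then either $v\equiv0$ or $\K_u$ has Hausdorff dimension at most $n-2$. Near each point outside $\B_u$, $u$ is a pair of smooth solutions of the minimal surface system. Moreover $\Hm^{n-2}(\B_u\cap B)>0$ for every open ball $B\subset B_1$ which meets $\B_u$. In particular $\B_u$ is either empty or of Hausdorff dimension exactly $n-2$.
\end{state}

\pf If $v\equiv0$ then $\B_u=\emptyset$, and $u_a$ is a $C^{1,\alpha}$ weak solution, hence smooth. Otherwise 5.1 gives the bound for $\K_u$, and in particular $\Hm^{n-1}(\K_u)=0$. Such a set is removable for bounded divergence-free fields. So wherever $u$ splits into $C^1$ sheets, these are weak solutions, and hence smooth. Also, by the Appendix, the complement of $\K_u$ in any ball is connected and dense. A splitting on a ball is therefore unique up to order, and the local splittings define a double cover of $B_1\setminus\B_u$.

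Suppose $\Hm^{n-2}(\B_u\cap B)=0$. By the Appendix $B\setminus\B_u$ is simply connected, so the cover is trivial there, and $v=\pm v_1$ with $v_1\in C^1(B\setminus\B_u)$. Since $|v_1|\le Cd^{3/2}$ and $|Dv_1|\le Cd^{1/2}$ locally, the extension of $v_1$ by zero is $C^1$ on $B$. Thus $u=\{u_a+v_1,u_a-v_1\}$ splits on $B$, and $B$ does not meet $\B_u$.\done

The application to limits of stable hypersurfaces in \cite[Theorem 8.11]{SimW16} follows, as it does there, by combining the case $k=1$ of this theorem with \cite{Wic08}.

\section*{Appendix: Complements of small sets}

\begin{state}{Lemma.}
Let $\Gamma$ be relatively closed in an open ball $B\subset\R^n$. If $\Hm^{n-1}(\Gamma)=0$ then $B\setminus\Gamma$ is connected. If $\Hm^{n-2}(\Gamma)=0$ then $B\setminus\Gamma$ is simply connected.
\end{state}

\pf If $\Hm^{n-m}(\Gamma)=0$, then almost every translate of a given $m$-plane misses $\Gamma$, because the projection of $\Gamma$ to the orthogonal complement has measure zero. With $m=1$, the segment joining two points of $B\setminus\Gamma$ has arbitrarily small translates which miss $\Gamma$. This gives the first claim.

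For the second, any loop in $B\setminus\Gamma$ is homotopic there to a polygonal loop. The cone over this loop from the center of $B$ consists of finitely many triangles. With $m=2$, arbitrarily small translates of the cone lie in $B\setminus\Gamma$. The translated loop is then contractible in $B\setminus\Gamma$, and it is homotopic there to the original loop.\done

\end{document}
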